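# Multilevel preconditioning of hierarchical splines: arbitrary meshes, and a sharp $p\log p$ threshold for robustness in the degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bracco, Cho, Giannelli and Vázquez bounded the condition number of BPX preconditioners for hierarchical splines on admissible meshes. Their bound depends on the admissibility class $m$ and on the degree $p$. We prove three results.

1. Admissibility is unnecessary. The smallest decomposition they considered, whose stability they left open, is optimal on every hierarchical mesh.
2. On adaptive meshes built from blocks about $p\log p$ cells wide, there is a multilevel Schwarz preconditioner whose condition number is bounded in terms of the dimension alone.
3. The width $p\log p$ is optimal up to a constant factor, even on uniform meshes.

## 1. Introduction

### 1.1 Setting

Let $\Omega=(0,1)^d$, $a(u,v)=\int\nabla u\cdot\nabla v$ and $\|u\|_a^2=a(u,u)$. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $L^2$ product and norm, and $|c|$ for the $\ell^2$ norm of a vector. Functions in $H^1_0(\Omega)$ are extended by zero.

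Let $G_0$ be a tensor grid, and obtain $G_{\ell+1}$ by bisecting $G_\ell$ in every direction. Let $\widetilde S_0\subset\widetilde S_1\subset\cdots$ be spaces of continuous tensor-product splines of degree $\mathbf p$ on these grids, with open knot vectors. The level-$\ell$ B-splines that vanish on $\partial\Omega$ form a basis $\mathcal B_\ell$ of $S_\ell=\widetilde S_\ell\cap H^1_0(\Omega)$.

A *hierarchy* is a sequence
$$\overline\Omega=\Omega_0\supset\Omega_1\supset\dots\supset\Omega_{L+1}=\emptyset$$
in which $\Omega_{\ell+1}$ is a union of closed cells of $G_\ell$. Its mesh $\mathcal Q$ consists, for each $\ell$, of the cells of $G_\ell$ contained in $\Omega_\ell$ but not in $\Omega_{\ell+1}$. The hierarchical spline space is
$$V=H^1_0(\Omega)\cap\sum_{\ell=0}^L\{s\in\widetilde S_\ell:\operatorname{supp}s\subset\Omega_\ell\}.$$
Its usual bases are the hierarchical (HB) and truncated hierarchical (THB) B-splines. Put
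$$\mathcal N_\ell=\{B\in\mathcal B_\ell:\operatorname{supp}B\subset\Omega_\ell\},\qquad V_\ell=\operatorname{span}\mathcal N_\ell=\{s\in S_\ell:\operatorname{supp}s\subset\Omega_\ell\}.\tag{1.1}$$
The last equality follows from local linear independence of B-splines. In [1], $V_\ell$ is called $\mathcal V^\ell_{\rm new}$.

Define $\mathsf A$ on $V$ by $(\mathsf Au,v)=a(u,v)$. An *additive preconditioner* is an operator $\mathsf B=\sum_iI_iR_iI_i^t$. Here the $I_i$ are the inclusions of subspaces whose sum is $V$, and the $R_i$ are symmetric positive definite solvers on them. The condition number $\kappa(\mathsf{BA})=\lambda_{\max}/\lambda_{\min}$ does not depend on the basis used for $V$.

### 1.2 Previous results

Optimality of BPX for tensor-product splines is due to Buffa, Harbrecht, Kunoth and Sangalli [3]. For hierarchical splines, the best results known to me are the following.

- Bracco, Cho, Giannelli and Vázquez [1] prove $\kappa(\mathsf{BA})\le C(\mathbf p,m)$ on strictly $\mathcal T$-admissible meshes of class $m$. On such meshes, THB-splines from at most $m$ successive levels act on any cell. They use subspaces larger than $V_\ell$. They leave open both the stability of the splitting into the $V_\ell$ and robustness in the degree.
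- Hofreither, Mitter and Speleers [2] prove level-independent convergence of local multigrid. They also assume admissibility, and do not obtain robustness in the degree.

Degree-robust solvers are known for tensor-product splines [4, 5] and for $C^0$ finite elements, including on adaptive meshes [6, 7]. Schwarz smoothers whose blocks grow with $p$ were proposed in [8], supported by local Fourier analysis and experiments. I know of no earlier degree-robust bound for multivariate hierarchical splines of maximal smoothness.

### 1.3 New results

**Theorem A (arbitrary meshes).** *For every hierarchy the following hold, with constants depending only on $d$, $\mathbf p$ and $G_0$.*

1. *We have $V=\sum_\ell V_\ell$, and for all $v\in V$,*
$$\|v\|_a^2\simeq\min\Big\{\sum_\ell4^\ell\|v_\ell\|^2:\ v=\sum_\ell v_\ell,\ v_\ell\in V_\ell\Big\}.$$
2. *The BPX preconditioner with subspaces $V_\ell$ and one Jacobi or symmetric Gauss–Seidel step in the bases $\mathcal N_\ell$ satisfies $\kappa(\mathsf{BA})\le C$. The Jacobi version can be applied in $O(\#\mathcal Q)$ operations in the HB or THB basis.*
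3. *The V-cycle with Gauss–Seidel smoothing on the sets $\mathcal N_\ell$ contracts the energy norm of the error by a factor at most $1-1/C$.*

In the next two theorems the grids are uniform, and the splines have degree $p\ge1$ in each direction and smoothness $C^{p-1}$.

Let $w>p$ be a multiple of $4$, and let $G_0$ have $w^d$ cells. Let $\mathcal M$ be a finite partition of $\overline\Omega$ into closed dyadic cubes, called *blocks*. A block $K$ of level $\ell(K)$ has side $2^{-\ell(K)}$. Assume that $\mathcal M$ is *balanced*: the levels of two blocks that meet differ by at most one. Let $\Omega_\ell$ be the union of the blocks of level at least $\ell$. We call the result a *$w$-block mesh*. It is an arbitrary balanced quadtree or octree with $w^d$ cells in each leaf.

We use two families of subspaces.

- For a block $K$, let $K^+$ be the concentric cube of twice the side, intersected with $\overline\Omega$. Put $W_K=\{v\in V:\operatorname{supp}v\subset K^+\}$.
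- Convolve $(1-p/w-|x|)_+$ with $p-1$ copies of the uniform probability density on $[0,1/w]$. The result $\phi$ is a $C^{p-1}$ spline of degree $p$, with knots in $\mathbb Z/w$ and support in $[-1,1]$. Let $\Phi=\phi^{\otimes d}$. For $\ell\ge1$ and $z\in2^{-\ell}\mathbb Z^d\cap\Omega$ put
$$\Phi_{\ell,z}=2^{\ell(d/2-1)}\Phi(2^\ell(\cdot-z))\in S_\ell.\tag{1.2}$$
Call $(\ell,z)$ *active* if $z+2^{-\ell}[-1,1]^d\subset\Omega_\ell$. In that case $\Phi_{\ell,z}\in V_\ell$.

**Theorem B (robustness in the degree).** *There is a constant $C_d$, depending only on $d$, with the following property. Let $w\ge C_d\,p\log(p+1)$. On any $w$-block mesh, let $\mathsf B$ be the additive preconditioner with exact solves on the spaces $W_K$ and on the lines $\mathbb R\Phi_{\ell,z}$ with $(\ell,z)$ active. Then*
$$\kappa(\mathsf{BA})\le C_d .$$
*Moreover $\dim W_K\le(5w)^d$. Once the local inverses are precomputed, $\mathsf B$ can be applied in the THB basis in at most $C_d\,w^d\dim V$ operations.*

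The sparsity pattern of the stiffness matrix has at least $c_d\,p^d\dim V$ entries. So for $w\simeq p\log(p+1)$, applying $\mathsf B$ costs $O(\log^d(p+1))$ multiplications by the assembled matrix.

**Theorem C (sharpness).** *Let $V=S_L$ and fix an integer $\nu>p$. For each $L$, let $\mathsf B_L$ be any additive preconditioner in which every subspace either lies in $S_{L-1}$ or is supported in one cube of $\nu^d$ cells of $G_L$. The local solvers are arbitrary. Then*
$$\liminf_{L\to\infty}\kappa(\mathsf B_L\mathsf A)\ \ge\ \frac4{\pi^2\nu^d}\exp\Big(\frac{2\nu}\pi e^{-8\pi\nu/p}\Big).$$

Thus patches of width $O(p)$ give exponential growth in $p$. If $\nu\le\alpha p\log p/(8\pi)$ with $0<\alpha<1$, the bound still exceeds $\exp(cp^{1-\alpha})$ for large $p$. On a uniform mesh, the preconditioner of Theorem B belongs to this class with $\nu=2w$. Its hypothesis on $w$ is therefore optimal up to the constant.

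**Scope.** Theorem A covers all hierarchical meshes, but its constant depends on the degree. Theorem B covers block meshes only; I do not prove degree-robustness on arbitrary meshes. The numerical constants are not optimized. The condition number bounds in Theorems A and B extend to uniformly elliptic coefficients and bi-Lipschitz geometry maps, because these replace $a$ by an equivalent local form.

**Origin of the ideas.** The proof of Theorem A adapts the finite element analysis of nested refinement [9, 10]. It places dual functionals on unrefined cells as in [11, 1], but uses them in tensor-product projectors. Combining a low-order multilevel method with high-order patch solves follows [6, 7]. The main new ingredient is the localization of splines in Section 4, which uses Ingham's construction [12]. Theorem C uses the classical logarithmic-integral obstruction [13].

## 2. Two tools

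The first tool is the additive Schwarz identity [14, Lemma 2.4]:
$$(\mathsf B^{-1}v,v)=\min_{v=\sum v_i}\sum_i(R_i^{-1}v_i,v_i),\tag{2.1}$$
where $v_i$ ranges over the $i$th subspace. For exact solves the summands are $\|v_i\|_a^2$. To bound $\kappa(\mathsf{BA})$, it suffices to show that this minimum is equivalent to $\|v\|_a^2$.

The second is a standard strengthened Cauchy–Schwarz inequality. With $\hat u(\xi)=\int u(x)e^{-ix\cdot\xi}dx$, put
$$|u|_s^2=(2\pi)^{-d}\int|\xi|^{2s}|\hat u|^2,\qquad [u]_\ell^2=4^\ell\|u\|^2+2^{-\ell/2}|u|_{5/4}^2 .$$
Under the scaling (1.2), $[f_{\ell,z}]_\ell=[f]_0$.

**Lemma 1.** *Suppose $[f_{\ell,i}]_\ell\le\eta$ for all $\ell,i$. Suppose that, for each $\ell$, almost every point lies in at most $M$ of the sets $\operatorname{supp}f_{\ell,i}$. Let $u_\ell=\sum_ic_{\ell,i}f_{\ell,i}$ and $\tilde u_k=\sum_i\tilde c_{k,i}f_{k,i}$. Then*
$$[u_\ell]_\ell^2\le2M\eta^2|c_\ell|^2,\qquad|a(u_\ell,\tilde u_k)|\le2M\eta^2\,2^{-|k-\ell|/4}|c_\ell||\tilde c_k|.$$
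*Consequently $\|\sum_\ell u_\ell\|_a^2\le CM\eta^2|c|^2$, with $C$ absolute.*

*Proof.* Up to a constant factor, $|u|_{5/4}^2$ equals
$$\iint|\nabla u(x)-\nabla u(y)|^2|x-y|^{-d-1/2}\,dx\,dy.$$
For almost every $(x,y)$, at most $2M$ of the $f_{\ell,i}$ contribute to the difference. Cauchy–Schwarz gives the first bound.

For $0\le s\le5/4$ we have $|u|_s\le2^{(s-1)\ell}[u]_\ell$. So for $k\ge\ell$,
$$|a(u_\ell,\tilde u_k)|\le|u_\ell|_{5/4}|\tilde u_k|_{3/4}\le2^{-(k-\ell)/4}[u_\ell]_\ell[\tilde u_k]_k.$$
The last claim follows by summing a geometric series. ∎

## 3. Proof of Theorem A

In this section constants depend on $d$, $\mathbf p$ and $G_0$.

### 3.1 Tensor-product facts

The B-splines that do not vanish on a cell $Q\in G_\ell$ form a basis of the polynomials of degree $\mathbf p$ on $Q$. Let $\lambda_{B,Q}(f)$ be the coefficient of $B$ in the $L^2(Q)$ projection of $f$ onto these polynomials. After translation and dilation by $2^\ell$, only finitely many local knot configurations occur. Hence, for $B\in\mathcal B_\ell$,
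$$|\lambda_{B,Q}(f)|\lesssim2^{\ell d/2}\|f\|_{L^2(Q)},\qquad\|B\|_a\simeq[B]_\ell\simeq2^{\ell(1-d/2)}.\tag{3.1}$$
Here $[B]_\ell$ is finite because $B$ is a continuous, compactly supported piecewise polynomial. Write $\psi_B=B/\|B\|_a$. By (3.1) and the bounded overlap of the supports,
$$4^\ell\Big\|\sum_{B\in\mathcal B_\ell}c_B\psi_B\Big\|^2\simeq|c|^2.\tag{3.2}$$

Let $E_\ell(v)=\min_{s\in S_\ell}\|v-s\|$. We use the standard estimate $E_\ell(u)\lesssim4^{-\ell}\|\Delta u\|$ for $u\in H^2\cap H^1_0$. In one variable it follows from Schoenberg's operator, which is local, reproduces linear functions and preserves boundary values. Tensorizing the $L^2$ projections and using $\|\partial_k^2u\|\le\|\Delta u\|$ gives it for all $d$.

Expand $v\in H^1_0$ in orthonormal Dirichlet eigenfunctions, with eigenvalues $\mu_k$ and coefficients $t_k$. Apply the estimate to the part with $\mu_k\le4^\ell$, and approximate the rest by zero. This gives
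$$\sum_{\ell\ge0}4^\ell E_\ell(v)^2\lesssim\sum_kt_k^2\sum_{\ell\ge0}\min(4^\ell,4^{-\ell}\mu_k^2)\lesssim\sum_k\mu_kt_k^2=\|v\|_a^2.\tag{3.3}$$

### 3.2 The stable splitting

Call a cell of $G_\ell$ *free* if it is not contained in $\Omega_{\ell+1}$. It need not belong to $\mathcal Q$. For every $B\in\mathcal B_\ell$ choose a cell $Q_B\subset\operatorname{supp}B$ of $G_\ell$, and choose it free whenever possible. Define
$$\mathcal I_\ell f=\sum_{B\in\mathcal B_\ell}\lambda_{B,Q_B}(f)B.$$
This is a projector onto $S_\ell$. By (3.1) it is bounded on $L^2$, uniformly in the choice of cells. Therefore
$$\|v-\mathcal I_\ell v\|\lesssim E_\ell(v).\tag{3.4}$$

**Lemma 2.** *If $v\in V$, then $\mathcal I_\ell v=v$ on every free cell of $G_\ell$.*

*Proof.* Write $v=\sum_j\tilde v_j$ with $\tilde v_j\in\widetilde S_j$ supported in $\Omega_j$, and put $s=\sum_{j\le\ell}\tilde v_j\in\widetilde S_\ell$. Since $\Omega_{\ell+1}$ is a union of cells of $G_\ell$, we have $v=s$ on every free cell.

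Let $Q$ be free, and let $B$ be a level-$\ell$ B-spline that does not vanish on $Q$. If $B\in\mathcal B_\ell$, then $Q_B$ is free, so $\lambda_{B,Q_B}(v)$ is the coefficient of $B$ in $s$.

Otherwise $B$ has nonzero trace on a face of $\Omega$. Its support is one cell thick in the normal direction, so $Q$ has a facet on that face. On this facet $s=v=0$. By local linear independence of the traces, the coefficient of $B$ in $s$ is zero. Thus $\mathcal I_\ell v=s=v$ on $Q$. ∎

For $v\in V$ put $v_0=\mathcal I_0v\in V_0$ and $v_\ell=(\mathcal I_\ell-\mathcal I_{\ell-1})v\in S_\ell$. All cells of $G_L$ are free, so $\sum_{\ell\le L}v_\ell=v$.

A cell of $G_\ell$ not contained in $\Omega_\ell$ is free and has a free parent. By Lemma 2, $v_\ell$ vanishes on it. Hence $v_\ell\in V_\ell$ by (1.1). Now (3.3), (3.4) and Poincaré's inequality for $v_0$ give
$$\sum_\ell4^\ell\|v_\ell\|^2\lesssim\|v\|_a^2.\tag{3.5}$$
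The reverse inequality holds for every splitting, by Lemma 1 and (3.2). This proves part 1.

### 3.3 Smoothers, V-cycle and cost

List the functions $\psi_B$, $B\in\mathcal N_\ell$, level by level as $\psi_1,\psi_2,\dots$. Let $\Gamma$ be their Gram matrix for $a$, and let $Z$ be its lower triangular part, including the unit diagonal.

The diagonal level blocks $Z_\ell$ have boundedly many nonzero entries in each row and column, all of modulus at most one. By Lemma 1 the other blocks have norm $\lesssim2^{-|k-\ell|/4}$. Hence $\|Z\|\lesssim1$.

Let $u\in V_\ell$ have coefficient vector $c$. Then $(R_\ell^{-1}u,u)$ equals $|c|^2$ for Jacobi and $|Z_\ell^Tc|^2$ for symmetric Gauss–Seidel. These are equivalent, because $Z_\ell$ is bounded and
$$c^TZ_\ell^Tc=\tfrac12(c^T\Gamma_\ell c+|c|^2)\ge\tfrac12|c|^2.$$
Part 1, (3.2) and (2.1) now give $\kappa(\mathsf{BA})\lesssim1$.

For part 3, a coarse-to-fine sweep transforms the error $e_0=v$ by
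$$e_i=e_{i-1}-t_i\psi_i,\qquad t_i=a(e_{i-1},\psi_i).$$
Call the final error $\mathsf Ev$. Then $\|\mathsf Ev\|_a^2=\|v\|_a^2-|t|^2$ and $a(v,\psi_i)=(Zt)_i$. By part 1 we can write $v=\sum c_i\psi_i$ with $|c|\lesssim\|v\|_a$. Thus
$$\|v\|_a^2=c^TZt\lesssim\|v\|_a|t|,$$
and so $\|\mathsf E\|_a\le1-1/C$. The symmetric V-cycle has error operator $\mathsf E\mathsf E^*$ and obeys the same bound.

Finally, the Jacobi preconditioner consists of a diagonal scaling, the map from the coefficients of $(v_\ell)_\ell$ to the coordinates of $\sum v_\ell$, and the transpose of this map.

- For the HB basis, proceed from coarse to fine. Replace each B-spline supported in $\Omega_{\ell+1}$ by its two-scale expansion in $\mathcal N_{\ell+1}$.
- For the THB basis, use preservation of coefficients [16]. The coordinate of the truncation of $B\in\mathcal B_\ell$ is $\lambda_{B,Q}(v)$, for any level-$\ell$ cell $Q\in\mathcal Q$ in $\operatorname{supp}B$. This is the coefficient of $B$ in $v_0+\dots+v_\ell$, which the two-scale relation computes recursively.

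Both procedures involve only the level-$\ell$ B-splines whose supports overlap $\Omega_\ell$. The number of level-$\ell$ cells in $\Omega_\ell$, summed over $\ell$, is at most $2\#\mathcal Q$. So the cost is $O(\#\mathcal Q)$. ∎

## 4. Localizing splines uniformly in the degree

In this section all constants are absolute. Put $n=p+1$. Let $b$ be the centred cardinal B-spline of degree $p$, so that
$$\hat b(\xi)=\Big(\frac{\sin(\xi/2)}{\xi/2}\Big)^n.$$
Let $\mathbb S$ be the space of splines $s=\sum_jc_jb(\cdot-j)$ with $c\in\ell^2(\mathbb Z)$, and write $\hat c(\xi)=\sum_jc_je^{-ij\xi}$. Let $\beta$ be the $2\pi$-periodic extension of $\hat b|_{[-\pi,\pi]}$, and put $Du=u(\cdot+1)-u$.

For $0<|\xi|\le\pi$ we have
$$|\hat b(\xi+2\pi k)|=\beta(\xi)\Big|\frac\xi{\xi+2\pi k}\Big|^n,\qquad\sum_{k\in\mathbb Z}\Big|\frac\xi{\xi+2\pi k}\Big|^2\le\frac{\pi^2}4,\qquad|\xi|\le\frac\pi2|e^{i\xi}-1|.$$
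Since $n\ge2$, Plancherel's theorem gives
$$\|s\|\simeq\|\beta\hat c\|_{L^2(-\pi,\pi)},\qquad\|s'\|\le C\|Ds\|\qquad(s\in\mathbb S).\tag{4.1}$$
Also $\|Du\|\le\|u'\|$ for $u\in H^1(\mathbb R)$. From $(2/\pi)^n\le\beta\le1$ and $|(\log\beta)'|\le n/\pi$ we get
$$|\log\beta(\xi)-\log\beta(\xi-\eta)|\le n\min(|\eta|,1).\tag{4.2}$$

We need de Boor's dual function [15, Theorem 4.41]. It is a real function $\psi_0$ supported in $\operatorname{supp}b$, with
$$(b(\cdot-j),\psi_0)=\delta_{j0},\qquad\sqrt n\,\|\psi_0\|\le(2n+1)9^{n-1}.$$
The function $F=1/\hat b$ is holomorphic in $|\xi|<2\pi$. Fix an absolute constant $\Theta\ge1$ such that $\sqrt n\|\psi_0\|\le\Theta^n$, and $|F|\le\Theta^n$ on the complex circle $|\xi|=6$. Fix an integer $N_0\ge2$ with $\Theta^2(5/6)^{N_0}\le1$, and put
$$N=N_0n,\qquad\varepsilon=\Theta^n(5/6)^N\le\Theta^{-n}.$$

Following Ingham, let $g$ be the convolution of the uniform probability densities on $[-eN/j,eN/j]$ for $j=1,\dots,N$. Its support has radius at most $eN(1+\log N)\le Cn\log n$. This harmonic sum is the source of the logarithm in Theorem B.

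For $1\le k\le N$, keeping only the first $k$ factors gives $|\hat g(\eta)|\le(k/(eN|\eta|))^k$. Take $k=\min(N,\lfloor N|\eta|\rfloor)$, using $|\hat g|\le1$ when this is zero. We obtain
$$|\hat g(\eta)|\le e^{1-N|\eta|}\quad(|\eta|\le1),\qquad|\hat g(\eta)|\le(e|\eta|)^{-N}\quad(|\eta|\ge1).\tag{4.3}$$
The density $g$ is even and log-concave, and its variance is at most $5N^2$. By Chebyshev's inequality, $g(0)=\max g\ge c/N$.

**Lemma 3 (a local projector).** *There is a real $\psi\in L^2(\mathbb R)$, supported in $|x|\le Cn\log n$, such that*
$$\Pi u=\sum_j(u,\psi(\cdot-j))\,b(\cdot-j)$$
*is a projector onto $\mathbb S$ with $\|\Pi u\|\le C\|u\|$ and $\|(\Pi u)'\|\le C\|u'\|$.*

*Proof.* We construct a well-bounded approximate dual function, then correct its exponentially small error with $\psi_0$. Put
$$g_1(x)=\frac{\sin\pi x}{\pi x}\,\frac{g(x)}{g(0)},\qquad\text{so that}\qquad\hat g_1(\xi)=\frac1{2\pi g(0)}\int_{\xi-\pi}^{\xi+\pi}\hat g.$$
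Since $g_1(j)=\delta_{j0}$, Poisson summation gives $\sum_k\hat g_1(\xi+2\pi k)=1$. By (4.3), $|\hat g_1|\le C$ everywhere. For $|\xi|=\pi+t$ we have more precisely
$$|\hat g_1(\xi)|\le Ce^{-Nt}\quad(0\le t\le1),\qquad|\hat g_1(\xi)|\le Ce^{-N}t^{1-N}\quad(t\ge1).\tag{4.4}$$

Let $q$ be the Taylor polynomial of $F$ at $0$ of degree $N-3$. The $k$th Taylor coefficient has modulus at most $\Theta^n6^{-k}$. Since $\pi+1<5$,
$$|q-F|\le C\varepsilon\qquad(|\xi|\le\pi+1).\tag{4.5}$$
For $|\xi|=\pi+t$ with $t\ge1$ we have $|\xi|\le5t$, and hence $|q(\xi)|\le6\Theta^nt^{N-3}$. With (4.4) this gives
$$|q\hat g_1|+|\hat g_1|\le C\varepsilon t^{-2}\qquad(t\ge1).\tag{4.6}$$

Define $\psi_1$ by $\hat\psi_1=q\hat g_1$. It is a real, even $L^2$ function. Being a combination of derivatives of $g_1$, it is supported in $\operatorname{supp}g$.

For real $|\xi|\le\pi+1$ we have $F\ge1$, so $|q|\le CF$ by (4.5). On $[-\pi,\pi]$ we have $\beta F=1$. For $|\xi|=\pi+t$ with $0\le t\le1$,
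$$\beta F=\Big(\frac{\pi+t}{\pi-t}\Big)^n\le e^{nt}.$$
Together with (4.4) and (4.6), these bounds give
$$\beta(\xi)|\hat\psi_1(\xi)|\le C(1+\xi^2)^{-1}\qquad(\xi\in\mathbb R).\tag{4.7}$$

The errors $e_j=\delta_{j0}-(b(\cdot-j),\psi_1)$ vanish for $|j|>Cn\log n$. They are the Fourier coefficients of the even function
$$\rho(\xi)=1-\sum_k(\hat b\hat\psi_1)(\xi+2\pi k)=\sum_k\big((1-q\hat b)\hat g_1\big)(\xi+2\pi k).$$
By (4.5), (4.6) and $|\hat b|\le1$, we have $|\rho|\le C\varepsilon$. Set
$$\psi=\psi_1+\sum_je_j\psi_0(\cdot-j).$$
Then $\psi$ has the required support and $(b(\cdot-j),\psi)=\delta_{j0}$. Moreover $\hat\psi=\hat\psi_1+\rho\hat\psi_0$, and
$$\sum_k|\hat\psi_0(\xi+2\pi k)|^2=\int_0^1\Big|\sum_j\psi_0(x+j)e^{-ij\xi}\Big|^2dx\le n\|\psi_0\|^2\le\Theta^{2n}.$$
Since $\varepsilon\Theta^n\le1$, this and (4.7) yield
$$\beta(\xi)^2\sum_k|\hat\psi(\xi+2\pi k)|^2\le C.$$

The coefficients $c$ of $\Pi u$ satisfy $\hat c(\xi)=\sum_k(\hat u\overline{\hat\psi})(\xi+2\pi k)$. Cauchy–Schwarz and (4.1) give $\|\Pi u\|\le C\|u\|$. By duality, $\Pi$ is the identity on $\mathbb S$. Finally, $\Pi$ commutes with $D$, so
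$$\|(\Pi u)'\|\le C\|\Pi Du\|\le C\|u'\|.\qquad∎$$

Fix $R\le Cn\log n$ such that $b$, $g$ and $\psi$ are supported in $[-R,R]$.

**Lemma 4 (cutting off coefficients).** *For every integer $r\ge1$ there is a sequence $\chi$, with $\chi_j=1$ for $j\le-R$ and $\chi_j=0$ for $j\ge R+r$, such that the operator*
$$X:\sum_jc_jb(\cdot-j)\mapsto\sum_j\chi_jc_jb(\cdot-j)$$
*satisfies $\|Xs\|\le C\|s\|$ and $\|(Xs)'\|\le C(\|s'\|+r^{-1}\|s\|)$ on $\mathbb S$.*

*Proof.* Let $\gamma=1_{(-\infty,0]}*g$. For $t\in\mathbb Z$, let $Y_t$ multiply the $j$th coefficient by $\gamma(j-t)$. All $Y_t$ have the same $L^2$ operator norm, which we now bound.

Let $c$ be finitely supported. For large $T$ we may replace $\gamma$ by $\gamma_T=1_{[-T,0]}*g$. Its Fourier transform is integrable and satisfies $|\hat\gamma_T(\eta)|\le2|\hat g(\eta)|/|\eta|$. With $f=\beta\hat c$,
$$\beta(\xi)\widehat{\gamma c}(\xi)=\frac1{2\pi}\int_{\mathbb R}\hat\gamma_T(\eta)f(\xi-\eta)\,d\eta+\frac1{2\pi}\int_{\mathbb R}\hat\gamma_T(\eta)\Big(\frac{\beta(\xi)}{\beta(\xi-\eta)}-1\Big)f(\xi-\eta)\,d\eta.$$
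The first term multiplies the Fourier coefficients of $f$ by the numbers $\gamma_T(j)\in[0,1]$. So its $L^2(-\pi,\pi)$ norm is at most $\|f\|$. By Minkowski's inequality, (4.2) and (4.3), the norm of the second term is at most
$$C\|f\|\Big(\int_0^1ne^{(n-N)\eta}d\eta+\int_1^\infty e^{n-N}\eta^{-N-1}d\eta\Big)\le C\|f\|,$$
because $N\ge2n$. By (4.1) and density, $\|Y_t\|\le C$.

Put $X=r^{-1}\sum_{t=1}^rY_t$. Since $DY_t=Y_{t-1}D+Y_{t-1}-Y_t$, we have
$$DX=\frac1r\sum_{t=1}^rY_{t-1}D+\frac1r(Y_0-Y_r).$$
The derivative bound now follows from (4.1). ∎

To localize hierarchical splines we need a single cutoff that preserves three consecutive levels.

**Lemma 5 (simultaneous cutoff).** *There is an absolute constant $C_0$ with the following property. If $w\ge C_0n\log n$ is a multiple of $4$ and $J=[0,w]$, then there is a linear operator $\tau$ on $L^2(J)$ such that:*

- *(a) $\tau u=u$ on the first quarter of $J$, and $\tau u=0$ on the last quarter.*
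- *(b) For $k=1,2,4$, $\tau$ preserves the space of all $C^{p-1}$ splines of degree $p$ on $J$ with knots in $k\mathbb Z$.*
- *(c) $\tau$ preserves $H^1(J)$. With norms over $J$, $\|\tau u\|\le C\|u\|$ and $\|(\tau u)'\|\le C(\|u'\|+w^{-1}\|u\|)$.*

*Proof.* Call an operator $\sigma$ on $L^2(\mathbb R)$ a *cutoff with window $[x_-,x_+]$* if it has these two properties.

1. For every $u$, $\sigma u=u$ on $(-\infty,x_-)$ and $\sigma u=0$ on $(x_+,\infty)$.
2. $\sigma u=u$ if $u$ is supported in $(-\infty,x_-]$, and $\sigma u=0$ if $u$ is supported in $[x_+,\infty)$.

Let $\mathbb S_1\supset\mathbb S_2\supset\mathbb S_4$ be the square-integrable spline spaces with knots $k\mathbb Z$. Take $r=\lfloor w/100\rfloor$ in Lemma 4. Transport $\Pi$ and $X$ to operators $\Pi_k$ and $X_k$ for $\mathbb S_k$, using a map $x\mapsto x_k+kx$ that aligns the knots and has $|x_k-w/2|\le k$.

Put $\delta=w/20$. For $C_0$ large, $4(2R+r+1)\le\delta$. Then the integral kernels of $\Pi_k$ and $X_k\Pi_k$ vanish for $|x-y|>\delta$. They agree when $\min(x,y)<w/2-\delta$, and the second vanishes when $\max(x,y)>w/2+\delta$.

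Start with $\sigma$ equal to multiplication by the continuous function that is $1$ to the left of $w/2-\delta$, $0$ to the right of $w/2+\delta$, and linear in between. For $k=1,2,4$, in this order, replace $\sigma$ by
$$X_k\Pi_k+\sigma(I-\Pi_k).$$
By the kernel properties, each replacement is again a cutoff, with the window enlarged by at most $\delta$ on each side. It acts as $X_k$ on $\mathbb S_k$. It also preserves every space containing $\mathbb S_k$ that the previous operator preserved.

The final $\sigma$ therefore preserves all three spline spaces and has window $[0.3w,0.7w]$. By Lemmas 3 and 4, it is bounded by an absolute constant in each of the norms $\|u\|$ and $\|u'\|+w^{-1}\|u\|$.

By property 2, $(\sigma u)|_J$ depends only on $u|_J$. So we may define $\tau u=(\sigma\tilde u)|_J$, using any $L^2$ extension $\tilde u$ of $u$. Property 1 gives (a). A compactly supported spline extension, whose norm plays no role, gives (b). Extension by zero gives the first bound in (c). Extension by reflection, multiplied by linear cutoffs on $[-w,0]$ and $[w,2w]$, gives the second. ∎

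## 5. Proof of Theorem B

In this section constants depend only on $d$. If there is just one block, then $W_K=V$ and $\mathsf{BA}=I$. So assume that all blocks have level at least $1$.

Let $K$ have level $\ell$. The set $K^+$ is the union of the at most $4^d$ dyadic cubes of level $\ell+1$ that meet $K$. By balance, none of these cubes is subdivided into smaller blocks. This has three consequences.

- Every block that overlaps $K^+$ in positive measure meets $K$, and has level $\ell-1$, $\ell$ or $\ell+1$.
- Each block meets at most $4^d$ blocks.
- Almost every point lies in at most $4^d$ of the sets $K^+$.

### 5.1 Splitting into patches

For a block $K$ put
$$\|u\|_{*,K}^2=\|\nabla u\|_{L^2(K)}^2+4^{\ell(K)}\|u\|_{L^2(K)}^2.$$

**Lemma 6.** *Every $u\in V$ can be written as $u=\sum_Ku_K$, with $u_K\in W_K$ and*
$$\sum_K\|u_K\|_a^2\le C\sum_K\|u\|_{*,K}^2.$$

*Proof.* For a dyadic interval $I\subset[0,1]$ of length $2^{-\ell}$, define an operator $T_I$ on $L^2(0,1)$ piecewise. On $I$ it is the identity. On the adjacent interval of length $2^{-\ell-1}$ to the right it is a rescaled copy of $\tau$. On the corresponding interval to the left it is the mirror image of $\tau$. Elsewhere it is zero. Intervals outside $[0,1]$ are omitted.

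Each adjacent interval consists of $w$ cells of level $\ell+1$. By Lemma 5, $T_I$ preserves $H^1_0(0,1)$ and the univariate spline spaces of levels $\ell-1$, $\ell$ and $\ell+1$.

For a block $K=I_1\times\dots\times I_d$ of level $\ell$, let $T_K=T_{I_1}\otimes\dots\otimes T_{I_d}$. Then $T_Kv=v$ on $K$ and $\operatorname{supp}T_Kv\subset K^+$. Also, $T_K$ preserves $S_{\ell-1}$, $S_\ell$ and $S_{\ell+1}$.

The operator $T_K$ acts separately on each dyadic cube of level $\ell+1$. There it is a tensor product of identities, zeros and copies of $\tau$. Apply Lemma 5(c) in each variable, and use the first consequence of balance above. This gives
$$\|T_Kv\|_{*,K'}\le C\|v\|_{*,K'}\qquad\text{for every block }K'.\tag{5.1}$$
The left side is zero unless $K'$ meets $K$.

Next we check that $T_KV\subset W_K$. By Theorem A, write $v=\sum_jv_j$ with $v_j\in V_j$. No bound on this splitting is needed.

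- For $j\ge\ell+2$, $v_j$ vanishes on $K^+$, so $T_Kv_j=0$.
- For $j=\ell$ and $j=\ell+1$, we have $T_Kv_j\in S_j$. This function vanishes on every dyadic cube of level $\ell+1$ on which $v_j$ vanishes. So it is supported in $\Omega_j$ and lies in $V_j$.
- The function $T_K\sum_{j\le\ell-1}v_j$ lies in $S_{\ell-1}$ and is supported in $K^+\subset\Omega_{\ell-1}$. So it lies in $V_{\ell-1}$.

Now enumerate the blocks as $K_1,K_2,\dots$ and set
$$u^{(0)}=u,\qquad u_{K_i}=T_{K_i}u^{(i-1)}\in W_{K_i},\qquad u^{(i)}=u^{(i-1)}-u_{K_i}.$$
Fix a block $K'$. The restriction of $u^{(i)}$ to $K'$ changes in at most $4^d$ steps. By (5.1), each change multiplies its $\|\cdot\|_{*,K'}$ norm by at most $1+C$. It becomes zero when $K_i=K'$, and it stays zero by (5.1).

Hence $u=\sum_Ku_K$ and $\sum_K\|u_K\|_{*,K'}^2\le C\|u\|_{*,K'}^2$. Summing over $K'$ finishes the proof. ∎

### 5.2 The multilevel part

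Let $\Lambda(x)=\prod_k(1-|x_k|)_+$. For $f\in H^{5/4}(\mathbb R^d)$ supported in $[-1,1]^d$, define $f_{\ell,z}$ as in (1.2). Put
$$\Sigma_fc=\sum_{\ell,z}c_{\ell,z}f_{\ell,z},$$
where the sum runs over all indices, active or not. By Lemma 1, $\Sigma_f:\ell^2\to H^1_0(\Omega)$ has norm at most $C[f]_0$.

**Lemma 7.** *If $p/w$ is small enough in terms of $d$, then $[\Phi]_0\simeq\|\nabla\Phi\|\simeq1$, and every $v\in H^1_0(\Omega)$ equals $\Sigma_\Phi c$ for some $c$ with $|c|\le C\|v\|_a$.*

*Proof.* Apply (3.2) and (3.3) to multilinear splines on the dyadic grids, taking differences of consecutive $L^2$ projections. This shows that $\Sigma_\Lambda$ has a linear right inverse $\mathcal R$ whose norm is bounded in terms of $d$.

Put $\delta=p/w$. The function $\phi$ differs from $(1-|x|)_+$ by at most $2\delta$. Both functions are supported in $[-1,1]$. Both have Fourier transforms bounded by $C(1+|\xi|)^{-2}$, since convolution with a probability density does not increase the modulus of a Fourier transform. Therefore
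$$|\hat\Phi-\hat\Lambda|\le C\min\Big(\delta,\prod_k(1+|\xi_k|)^{-2}\Big)\le C\delta^{1/16}\prod_k(1+|\xi_k|)^{-15/8}.$$
Since $5/2-15/4<-1$, integration gives $[\Phi-\Lambda]_0\le C\delta^{1/16}$. For small $\delta$ this proves the first claim. It also gives
$$\|I-\Sigma_\Phi\mathcal R\|=\|\Sigma_{\Lambda-\Phi}\mathcal R\|\le\tfrac12.$$
Take $c=\mathcal R(\Sigma_\Phi\mathcal R)^{-1}v$. ∎

### 5.3 The condition number

Choose $C_d$ large enough for Lemmas 5 and 7 to apply. Consider any splitting
$$v=\sum_{\rm active}c_{\ell,z}\Phi_{\ell,z}+\sum_Ku_K,\qquad u_K\in W_K.$$
Lemma 1, Lemma 7 and the bounded overlap of the sets $K^+$ give
$$\|v\|_a^2\le C\Big(\sum_{\rm active}\|c_{\ell,z}\Phi_{\ell,z}\|_a^2+\sum_K\|u_K\|_a^2\Big).\tag{5.2}$$

For the converse, let $v\in V$ and write $v=\Sigma_\Phi c$ as in Lemma 7. Let $u$ be $v$ minus the finite sum of the active terms. Then $u\in V$. Also $u=\sum_\ell u_\ell$, where $u_\ell$ collects the inactive terms of level $\ell$. By Lemma 1,
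$$\|u\|_a^2+\sum_\ell4^\ell\|u_\ell\|^2\le C|c|^2\le C\|v\|_a^2.$$

If $(\ell,z)$ is inactive, then $z$ lies in a block of level at most $\ell-1$. By balance, all blocks containing $z$ have level at most $\ell$. These blocks therefore cover $z+2^{-\ell}[-1,1]^d$. It follows that $u_\ell$ vanishes on every block of level greater than $\ell$.

On a block $K$ of level $k$, Cauchy–Schwarz now gives
$$4^k\|u\|_{L^2(K)}^2\le4^k\Big(\sum_{\ell\ge k}4^{-\ell}\Big)\sum_\ell4^\ell\|u_\ell\|_{L^2(K)}^2=\frac43\sum_\ell4^\ell\|u_\ell\|_{L^2(K)}^2.$$
Summing over $K$ yields $\sum_K\|u\|_{*,K}^2\le C\|v\|_a^2$. Split $u$ by Lemma 6. Together with the active terms, this gives a splitting of $v$ for which the bracket in (5.2) is at most $C\|v\|_a^2$. By (2.1), $\kappa(\mathsf{BA})\le C$.

### 5.4 The cost

On $K^+$, a function in $W_K$ is a spline of level $\ell(K)+1$ with at most $4w$ cells in each direction. So $\dim W_K\le(4w+p)^d\le(5w)^d$.

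By preservation of coefficients, $W_K$ lies in the span of the truncations of those B-splines of levels $\ell(K)-1$, $\ell(K)$ and $\ell(K)+1$ that overlap $K^+$. Each local correction is thus multiplication by a precomputed matrix of order $O(w^d)$.

Counting the B-splines supported in single blocks gives $\dim V\ge(w-p)^d\#\mathcal M$. So the local corrections cost $O(w^{2d}\#\mathcal M)=O(w^d\dim V)$ in total.

There are $O(\#\mathcal M)$ active indices. Each active $\Phi_{\ell,z}$ is a combination of at most $(2w)^d$ elements of $\mathcal N_\ell$. The transfer of Section 3.3 involves $O(w^d\#\mathcal M)$ B-splines, at a cost of $O(p^d)$ each. So the multilevel part costs $O(p^d\dim V)$. ∎

## 6. Proof of Theorem C

The obstruction is that a spline with short support has almost no content at the frequency $\pi$. Put
$$\epsilon=\exp\Big(-\frac\nu\pi e^{-8\pi\nu/p}\Big).$$

**Lemma 8.** *Let $u$ be a $C^{p-1}$ spline of degree $p$ on $\mathbb R$ with integer knots, supported in an interval of length $\nu$. Then*
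$$|\widehat{u'}(k\pi)|\le|k|^{-p}\epsilon\sqrt\nu\,\|u'\|\qquad\text{for every odd integer }k.$$

*Proof.* The distribution $u^{(p+1)}$ is a combination of point masses at integers. So $|\xi|^p|\widehat{u'}(\xi)|$ is $2\pi$-periodic, and it suffices to treat $k=1$.

Normalize $\sqrt\nu\|u'\|=1$. Centre the support at $0$, which changes only the phase of $\widehat{u'}$ on the real axis. The entire function $f(\zeta)=\widehat{u'}(\pi+\zeta)$ then satisfies $|f(x+iy)|\le e^{\nu|y|/2}$. By the periodicity,
$$|f(t)|\le\Big(\frac{\pi-t}{\pi+t}\Big)^p\le e^{-pt/2}\qquad(0\le t\le1).$$

The functions $e^{\pm i\nu\zeta/2}f(\zeta)$ are bounded and holomorphic in the upper and lower half-planes respectively. The Poisson inequality for their logarithmic moduli gives, for $\zeta=x+iy$ with $y\ne0$,
$$\log|f(\zeta)|\le\frac{\nu|y|}2+\frac{|y|}\pi\int_{\mathbb R}\frac{\log|f(t)|}{|t-\zeta|^2}\,dt.$$
The integrand is nonpositive. Let $|\zeta|=r:=e^{-8\pi\nu/p}$, and keep only $r\le t\le1$, where $|t-\zeta|\le2t$. Then
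$$\log|f(\zeta)|\le|y|\Big(\frac\nu2-\frac p{8\pi}\log\frac1r\Big)=-\frac{\nu|y|}2.$$
The function $\log|f|$ is subharmonic, and $|y|$ has mean $2r/\pi$ on the circle $|\zeta|=r$. Hence $\log|f(0)|\le-\nu r/\pi$. ∎

**Reduction to projections.** Let $P_0$ be the $a$-orthogonal projection onto $S_{L-1}$. For each cube $\omega$ of $\nu^d$ cells, let $P_\omega$ be the $a$-orthogonal projection onto the splines in $S_L$ supported in $\omega$.

Group the terms of the preconditioner so that $\mathsf B_L\mathsf A=T_0+\sum_\omega T_\omega$. Each $T_i$ is self-adjoint and positive semidefinite for $a$, with range in that of $P_i$. Thus $T_i=P_iT_iP_i\le\lambda_{\max}P_i$. For every $v\in V$ we obtain
$$\frac{\|v\|_a^2}{\kappa(\mathsf B_L\mathsf A)}\le\|P_0v\|_a^2+\sum_\omega\|P_\omega v\|_a^2.\tag{6.1}$$

**The test function.** Let $b_0$ be the B-spline with knots $0,\dots,p+1$. Let
$$\mathcal E=c_0\sum_j(-1)^jb_0(\cdot-j),$$
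with $c_0$ chosen so that $\int_0^1\mathcal E'^2=1$. Since $\mathcal E(t+1)=-\mathcal E(t)$, we have $\mathcal E'(t)=\sum_{k\text{ odd}}e_ke^{ik\pi t}$ with $\sum|e_k|^2=1$. The sum of $k^{-2}$ over all odd integers is $\pi^2/4$. So, for $u$ as in Lemma 8,
$$\Big|\int u'\mathcal E'\Big|\le\frac\pi2\epsilon\sqrt\nu\,\|u'\|.\tag{6.2}$$

Let $h$ be the mesh width of $G_L$. Fix a real $\theta\in C_c^\infty(\Omega)$ with $\|\theta\|=1$, and put
$$v(x)=c_0h\sum_{j\in\mathbb Z^d}(-1)^{j_1}\theta(hj)\prod_{i=1}^db_0(x_i/h-j_i).$$
For small $h$, $v\in S_L$. Below, the constants in $O(\cdot)$ may depend on $p,\nu,d,\theta$ but not on $h$. Differentiate, replace $\theta(hj)$ by $\theta(x)$, and use the partition of unity. This gives
$$\nabla v=\big(\theta(x)\mathcal E'(x_1/h),0,\dots,0\big)+O(h)\quad\text{in }L^\infty.\tag{6.3}$$
In particular $\|v\|_a\to1$ as $h\to0$.

**The local terms.** For small $h$, cubes $\omega$ that touch $\partial\Omega$ have $P_\omega v=0$. For any other cube, let $x_\omega$ be its centre and let $u\in S_L$ be supported in $\omega$. Apply the rescaled (6.2) on each line parallel to the first axis, and then Cauchy–Schwarz in the other variables. With (6.3) this gives
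$$|a(u,v)|\le(\nu h)^{d/2}\Big(\frac\pi2\epsilon|\theta(x_\omega)|+O(h)\Big)\|u\|_a.$$
The factor in front of $\|u\|_a$ bounds $\|P_\omega v\|_a$. The centres $x_\omega$ form a grid of spacing $h$, so summing the squares gives a Riemann sum:
$$\limsup_{h\to0}\sum_\omega\|P_\omega v\|_a^2\le\frac{\pi^2}4\nu^d\epsilon^2.$$

**The coarse term.** For $u\in S_{L-1}$, expand $\partial_1u=\sum_jt_jN_j$ in the B-splines on $G_{L-1}$ of degree $p-1$ in $x_1$ and degree $p$ in the other variables.

For small $h$, every $N_j$ that meets $\operatorname{supp}\theta$ has uniform knots. Its first factor is then a multiple of a convolution of indicators of intervals of length $2h$. Since $\mathcal E'(x_1/h)$ has period $2h$ and mean zero, $\int N_j\,\mathcal E'(x_1/h)\,dx=0$. Hence
$$\int N_j\,\theta\,\mathcal E'(x_1/h)\,dx=O(h^{d+1}).$$
Stability of the B-spline basis gives $h^d\sum_j|t_j|=O(\|\partial_1u\|)$. With (6.3), $|a(u,v)|=O(h)\|u\|_a$. Thus $\|P_0v\|_a\to0$.

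Inserting these limits in (6.1) gives
$$\liminf_{L\to\infty}\kappa(\mathsf B_L\mathsf A)\ge\frac4{\pi^2\nu^d\epsilon^2},$$
which is Theorem C. ∎
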